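\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\rd}{\partial}
\DeclareMathOperator{\cod}{cod}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Ann}{Ann}

\begin{document}

\title[Recognition in arbitrary codimension]
{Recognition of plane-to-plane map-germs of arbitrary codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give criteria which decide the $\A$-type of every finitely determined plane-to-plane map-germ, whatever its corank, codimension or modality. We also find how long a jet such criteria must read: the largest order of determinacy among germs of $\A$-codimension at most $k$ is $(1+\sqrt2)k+O(\sqrt k)$. For germs with smooth critical set we write the first invariants in closed form and apply them to central projections of surfaces.
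\end{abstract}

\maketitle

\section{Introduction}

The recognition problem for smooth map-germs $\R^2,0\to\R^2,0$ asks us to decide the $\A$-class of a germ from its Taylor coefficients. Criteria were found by H. Whitney \cite{Whitney} for the fold and the cusp, and by K. Saji \cite{Saji} for the lips, beaks and swallowtail. Following T. Gaffney \cite{Gaffney} and the classification of J. H. Rieger \cite{Rieger}, Y. Kabata \cite[Theorem 3.1]{Kabata} treated the corank one types of $\A$-codimension $\le 6$, apart from exceptional values of the moduli. His criteria consist of conditions on the Jacobian $\lambda$ and a null vector field $\eta$, followed by polynomial conditions on Taylor coefficients. Later, Kabata and Saji \cite{KS} dealt with two types of corank two, and simple and unimodal complex germs were characterized by numerical invariants in \cite{BMK,ABP}. Each of these results depends on a classification list and ends where the list ends.

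In this paper we remove the restrictions on corank, codimension and moduli (Theorem \ref{main}). Our criteria also have two phases. The first compares finite sets of monomials obtained by Gaussian elimination. The second compares at most $k+8$ numbers, where $k$ is the $\A$-codimension, and these numbers are obtained by an explicit recursion. The recursion is an instance of the classical cross-section for a unipotent group action \cite{Puk}, and is close to the method of complete transversals \cite{BKP}. Our model is the analytic classification of plane curves by A. Hefez, M. E. Hernandes and M. E. Rodrigues Hernandes \cite{HH,HR}.

For example, let $f=(f_1,f_2)$ have $n$-jet equivalent to $(x,xy+y^n)$ with $n\ge5$, and let $df_2(0)=0$. Write $\sum q_jp^j$ for the critical value of the function $f_2-pf_1$. The first test in the second phase is whether
$$
q_{n+2}-\frac{n}{2(n-1)}\,\frac{q_{n+1}^2}{q_n}
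$$
vanishes. For $n=5,6,7$ this gives the constants $\frac58,\frac35,\frac7{12}$ of \cite{Kabata}, and it needs no preliminary change of source coordinates.

Our second purpose is to find how many Taylor coefficients any complete set of criteria has to use. Let $r(k)$ be the least integer such that every plane-to-plane germ of $\A$-codimension $\le k$ is $r(k)$-determined. The general estimates known to us are quadratic in $k$ (see \cite[Theorem 1.2]{Wall}, and \cite{BPW,Kerner} for estimates in terms of tangent spaces). We prove that
$$
r(k)=(1+\sqrt2)\,k+O(\sqrt k),
$$
and that the error term cannot be replaced by $o(\sqrt k)$ (Theorem \ref{order}). This is the harder part of the paper. It shows that our criteria read a jet of asymptotically optimal order. We do not determine $r(k)$ exactly.

In \S2 we fix notation and attach flags to a germ. In \S3 we state and prove the criteria, using the bound on the order which is proved in \S4. In \S5 we give an application to central projections.

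\section{Preliminary}

\subsection{$\A$-equivalence and determinacy}
We write $\m$ for the maximal ideal and $\theta$ for the module of vector fields, in the source or the target. The module of vector fields along $f$ is $\theta(f)$, and $tf(\xi)=df(\xi)$, $\omega f(\zeta)=\zeta\circ f$. Put
\begin{gather*}
T\A_e(f)=tf(\theta)+\omega f(\theta),\qquad T\A(f)=tf(\m\theta)+\omega f(\m\theta),\\
T\A_1(f)=tf(\m^2\theta)+\omega f(\m^2\theta).
\end{gather*}
The $\A$-codimension is $\cod(\A,f)=\dim\m\theta(f)/T\A(f)$. It always refers to the orbit, not to a stratum. Counting constant and linear vector fields gives
\begin{equation}\label{kappa}
\kappa(f):=\dim\theta(f)/T\A_1(f)\le\cod(\A,f)+10 .
\end{equation}
We use the following standard facts.
\begin{itemize}
\item[(D1)] A germ $f$ is finitely determined if and only if $\cod(\A,f)<\infty$, and then $T\A_1(f)\supset\m^s\theta(f)$ for some $s$. If $f$ is $r$-determined, then $\m^{r+1}\theta(f)\subset T\A(f)$ \cite{Wall}.
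\item[(D2)] If $\m^{r+1}\theta(f)\subset T\A_1(f)$, then $f$ is $r$-determined \cite{BPW}.
\end{itemize}

\subsection{Flags}
Let $f$ be singular at $0$ and not flat, and let $f_{\rm in}$ be the first non-zero homogeneous part of its Taylor series. If the Jacobian of $f_{\rm in}$ is non-zero, call it $F$. Otherwise $f_{\rm in}$ is a constant vector times a form, and we call that form $F$. In both cases $F$ has positive degree.

Write $f_{\rm in}=h\cdot(P_1,P_2)$ with $P_1,P_2$ coprime. A \emph{flag} of $f$ is a pair $(\ell,\ell')$, where $\ell\subset\C^2$ is a line on which $F$ vanishes and $\ell'$ is the line spanned by $(P_1,P_2)(\ell)$. There are finitely many flags, and an $\A$-equivalence carries flags to flags. The \emph{kind} of a flag records which of its two lines are real. A corank one germ has the single flag $(\ker df(0),\operatorname{im}df(0))$.

Choose linear coordinates $(x,y)$ and $(u,v)$ with $\ell=\{x=0\}$ and $\ell'=\{v=0\}$. We take $x,y$ real if $\ell$ is real, and $y=\bar x$ on $\R^2$ otherwise, and similarly for $u,v$. Such coordinates are called \emph{adapted}.

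The subgroup of $\A$ preserving $\ell$ and $\ell'$ is $D\ltimes\U$. Here $D$ consists of the pairs of real linear maps which are diagonal in adapted coordinates, so it is a product of two factors, each $(\R^*)^2$ or $\C^*$. The group $\U$ consists of the pairs with linear parts
$$
(x,\,y+cx),\qquad (u+c'v,\,v),
$$
where $c=0$ if $\ell$ is not real and $c'=0$ if $\ell'$ is not real.

\subsection{Leading monomials}\label{lead}
Fix $r$, and let $V$ be the space of complex $r$-jets of maps fixing $0$. It has the basis $x^iy^j\rd_u$, $x^iy^j\rd_v$ $(1\le i+j\le r)$. We order these monomials by increasing $i+j$, then by increasing $i$, and then put $\rd_v$ before $\rd_u$. The \emph{leading term} of a vector is its first non-zero term.

Let $U$ be the complexification of the group of $r$-jets of $\U$. It is a unipotent algebraic group, so $\exp:\uu\to U$ is bijective and is given by a finite sum. An element $X=(\xi,\zeta)$ of the Lie algebra $\uu$ is a pair of jets of vector fields, and $X\cdot f=\zeta\circ f-df(\xi)$.

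\begin{lem}\label{tri}
Let $f,g\in V$, $a\in U$ and $X\in\uu$.
\begin{enumerate}
\item The vectors $af-ag$ and $f-g$ have the same leading term.
\item The vectors $\exp(X)f-f$ and $X\cdot f$ have the same leading term. In particular, one vanishes if and only if the other does.
\end{enumerate}
\end{lem}

\begin{proof}
The source component of $a$ acts linearly and adds only later monomials to each monomial. For the target component $\psi$, the difference $\psi\circ f-\psi\circ g$ equals $d\psi(0)(f-g)$ up to terms of degree greater than the order of $f-g$. Since $d\psi(0)$ fixes $\rd_u$ and sends $\rd_v$ to $\rd_v+c'\rd_u$, we get (1).

By (1), the differential of every element of $U$ preserves leading terms. The velocity of the path $\exp(tX)f$ is the image of $X\cdot f$ under such a differential. Integrating over $0\le t\le1$ gives (2).
\end{proof}

Let $L(f)$ be the set of leading monomials of the non-zero vectors in $\uu\cdot f$. It is found by row reduction of a matrix whose entries are polynomials in the Taylor coefficients of $f$. By Lemma \ref{tri} it is constant on $U$-orbits. It is also invariant under $D$, which normalizes $U$ and acts diagonally.

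Define a jet $N(f)$ as follows. Start with $h=j^rf(0)$, and for each $e\in L(f)$ in increasing order perform this step:
\begin{quote}
Solve the linear equations which say that $X\in\uu$ and that $X\cdot h$ has leading term $e$. Then replace $h$ by $\exp(-c_eX)h$, where $c_e$ is the coefficient of $e$ in $h$.
\end{quote}
The equations are solvable because $L(h)=L(f)$. The final value of $h$ is $N(f)$. Only rational operations and zero tests are used, and their number is polynomial in $r$.

\section{Criteria for map-germs}

For $k\ge0$ put
$$
R(k)=\Big\lfloor\min\big\{3(k+10),\ (1+\sqrt2)(k+10)+9\sqrt{k+10}\,\big\}\Big\rfloor .
$$
Let $\chi_e$ be the character by which $D$ acts on a monomial $e$. Here is the main result.

\begin{thm}\label{main}
Let $g:\R^2,0\to\R^2,0$ be a singular germ of any corank with $\cod(\A,g)=k<\infty$. Fix a flag of $g$ and an integer $r\ge R(k)$. A smooth germ $f$ is $\A$-equivalent to $g$ if and only if it has a flag of the same kind for which, in adapted coordinates, the following conditions hold.
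\begin{enumerate}
\item $L(f)=L(g)$.
\item The same monomials $e$ occur in $N(f)$ and $N(g)$, and the ratios $\rho_e$ of their coefficients satisfy, for all integers $z_e$,
\begin{align*}
\textstyle\prod|\chi_e|^{z_e}=1\ &\Longrightarrow\ \textstyle\prod|\rho_e|^{z_e}=1,\\
\textstyle\prod(\chi_e/|\chi_e|)^{z_e}=1\ &\Longrightarrow\ \textstyle\prod(\rho_e/|\rho_e|)^{z_e}=1 .
\end{align*}
\end{enumerate}
At most $k+8$ monomials occur in $N(g)$.
\end{thm}

\begin{rem}
In (2) it suffices to test a basis of each of the two lattices of relations, so the conditions are finite in number. Theorem \ref{order} shows that $R(k)$ can be lowered by at most $O(\sqrt k)$, for these or any other criteria.
\end{rem}

We first prove the theorem. We then make it more explicit for corank one, and for germs with smooth critical set.

\subsection{The general case}

\begin{prop}\label{nf}
The jet $N(f)$ is the only element of the $U$-orbit of $j^rf(0)$ which contains no monomial of $L(f)$. Two real jets have the same $N$ if and only if they are equivalent under $\U$.
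\end{prop}

\begin{proof}
By Lemma \ref{tri}(2), the step for $e$ removes $e$ and leaves the earlier terms unchanged. So $N(f)$ contains no monomial of $L(f)$. Suppose that $h$ and $\exp(X)h$ are distinct elements of the orbit with this property. The leading monomial of their difference is that of $X\cdot h$, so it lies in $L(f)$. This is impossible.

It remains to show that real jets $h$ and $ah$, with $a\in U$, are related by a real element of $U$. We have $\bar ah=ah$, so $a^{-1}\bar a=\exp X$ fixes $h$. Conjugation gives $\bar X=-X$, and Lemma \ref{tri}(2) gives $X\cdot h=0$. Hence $a\exp(X/2)$ is real and sends $h$ to $ah$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Write $D=D_+\times D_c$, with $D_+$ a vector group and $D_c$ compact. Each $\chi_e$ is positive on $D_+$ and has modulus one on $D_c$. Under $(\chi_e)_e$, the image of $D_+$ is, after taking logarithms, a linear subspace defined over $\mathbb Q$. The image of $D_c$ is a closed subgroup of a compact torus. Each image is therefore cut out by the integer relations that it satisfies. So (2) says exactly that $N(f)=dN(g)$ for some $d\in D$. By Proposition \ref{nf}, $dN(g)=N(dg)$.

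If $f\sim_\A g$, the equivalence carries the chosen flag of $g$ to a flag of $f$ of the same kind. In adapted coordinates it lies in $D\ltimes\U$, and (1) and (2) follow.

Conversely, (2) and Proposition \ref{nf} show that $j^rf(0)$ is $\U$-equivalent to $j^r(dg)(0)$. By Theorem \ref{order}(1), $g$ is $r$-determined. Hence $f\sim_\A g$.

Finally, the number of monomials outside $L(g)$ is the codimension of $\uu\cdot g$ in $V$. This is at most $\kappa(g)-2\le k+8$.
\end{proof}

\subsection{Corank one}
Here there is no choice of flag, and the first phase involves only scalar functions. In adapted coordinates put $\lambda=\rd(f_1,f_2)/\rd(x,y)$ and $p=\rd_xf_2/\rd_xf_1$. On the critical set, $p$ is the slope of the apparent contour. Let
$$
\mathcal T(f)=\big\{\,c\lambda+b\circ f-p\cdot(a\circ f)\ :\ c\in(x,y^2),\ a\in(u^2,v),\ b\in\m^2\,\big\}.
$$

\begin{prop}\label{cork1}
Up to degree $r$, the set $L(f)$ consists of all $x^iy^j\rd_u$ with $i+j\ge2$, and of the $x^iy^j\rd_v$ for which $x^iy^j$ is the leading monomial of an element of $\mathcal T(f)$.
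\end{prop}

\begin{proof}
No vector of $\uu\cdot f$ has linear terms. For $\xi_1\in\m^2$, the vector $df(\xi_1\rd_x)$ has the same leading monomial as $\xi_1\rd_u$. This accounts for the $\rd_u$-monomials.

Suppose that the leading monomial of $(w_1,w_2)\in\uu\cdot f$ is a $\rd_v$-monomial. Subtracting a suitable $df(\xi_1\rd_x)$ turns the vector into $(0,w_2-pw_1)$. The leading term is unchanged, since $p(0)=0$. As $\rd_yf_2-p\,\rd_yf_1=\lambda/\rd_xf_1$, the functions $w_2-pw_1$ obtained from all of $\uu\cdot f$ are exactly the jets of elements of $\mathcal T(f)$.
\end{proof}

\subsection{Smooth critical set}\label{smooth}
Let $n\ge5$, and assume that
\begin{equation}\label{II}
d\lambda(0)\ne0,\qquad \eta\lambda(0)=\dots=\eta^{n-2}\lambda(0)=0,\qquad\eta^{n-1}\lambda(0)\ne0 ,
\end{equation}
where $\eta$ spans $\ker df$ along the critical set $\Sigma$. By \cite[Proposition 3.3]{Kabata}, this means that the $n$-jet of $f$ is equivalent to $(x,xy+y^n)$. In particular $f|_\Sigma$ vanishes to order $n-1$.

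After scaling the source we have $f_1=x+O(2)$ and $f_2=xy+b_0x^2+O(3)$. Now regard $p$ as a small parameter. The function $f_2-pf_1$ has a unique critical point near $0$, and we denote its critical value by
$$
Q(p)\sim\sum q_jp^j .
$$
The critical points parametrize $\Sigma$ regularly, and their images are $(-Q',\,Q-pQ')$. Thus $Q$ has order $n$, and its graph is the dual curve of the apparent contour. Put
$$
I_j=\sum_{i=n}^{j}\binom{j-2}{j-i}\left(\frac{-q_{n+1}}{(n-1)q_n}\right)^{j-i}q_i\qquad(n\le j\le2n-3).
$$

\begin{prop}\label{closed}
For $r\ge2n-3$ we have $N(f)=(x,\,xy+\sum_{j=n}^rc_jy^j)$, with $c_j=I_j$ for all $j\le2n-3$. An $\A$-equivalence multiplies $I_j$ by $\beta\alpha^j$, where $\alpha,\beta\ne0$ do not depend on $j$.
\end{prop}

\begin{proof}
Along a deformation of a function, the derivative of a non-degenerate critical value is the variation of the function at the critical point. Hence $Q$ modulo $p^{r+1}$ depends only on $j^rf(0)$. Source diffeomorphisms do not change $Q$.

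A target diffeomorphism tangent to the identity is reached through the germs $f+t(a\circ f,\,b\circ f)$ with $a,b\in\m^2$. They all have critical set $\Sigma$, and on $\Sigma$ the variation vanishes to order at least $2n-2$. So $Q$ is unchanged modulo $p^{2n-2}$.

The shear $(u+cv,v)$ replaces $Q(p)$ by $(1-cp)\,Q\big(p/(1-cp)\big)$, whose $j$-th coefficient is $\sum_i\binom{j-2}{j-i}c^{j-i}q_i$. Thus $I_j$ is the $j$-th coefficient after the unique shear that kills $q_{n+1}$. It follows that $I_j$ is $\U$-invariant. Diagonal maps replace $Q(p)$ by $\beta Q(\alpha p)$, which proves the last assertion.

The space $\mathcal T(f)$ contains $f_1^2$ and $\m^2\lambda$, and $\lambda=x+O(2)$. By Proposition \ref{cork1}, $N(f)=(x,xy+P(y))$ for a polynomial $P$. For this germ $Q=P$, so $P$ has order $n$. Moreover $\mathcal T(N(f))$ contains
$$
y(xy+P)-y^2(x+P')=(1-n)c_ny^{n+1}+\cdots .
$$
Hence $c_{n+1}=0$, and therefore $c_j=I_j(N(f))=I_j(f)$.
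\end{proof}

\begin{rem}
The $I_j$ are relative projective invariants of the dual curve at its inflection. In the present case this gives the geometric meaning asked for in \cite[Remark 3.2]{Kabata}. Indeed, for $f=(x,xy+y^n+\sum_{i+j>n}a_{ij}x^iy^j)$ we have $q_j=a_{0j}$ when $n<j\le2n-3$. So $I_{n+2}$, and $I_9$ for $n=6$, give the conditions of \cite[Proposition 3.3]{Kabata}.

We also obtain the values of the moduli. For the type $(x,xy+y^6\pm y^8+\alpha y^9)$, the sign is that of $I_6I_8$, and $\alpha^2=|I_6|I_9^2/|I_8|^3$. For the jet $(x,xy+y^7\pm y^9+\alpha y^{10}+\beta y^{11})$, the sign is that of $I_7I_9$, and $\alpha^2=|I_7|I_{10}^2/|I_9|^3$, $\beta=I_7I_{11}/I_9^2$.
\end{rem}

\section{Order of the criteria}

\begin{thm}\label{order}
\begin{enumerate}
\item Let $f$ be a finitely determined plane-to-plane germ and $\kappa=\kappa(f)$. The least integer $s$ with $\m^s\theta(f)\subset T\A_1(f)$ satisfies
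$$
s\le\min\big\{3\kappa,\ (1+\sqrt2)\kappa+9\sqrt\kappa\,\big\}.
$$
Consequently $r(k)\le R(k)$.
\item We have $r(k)\ge(1+\sqrt2)k-O(\sqrt k)$, and $r(k)>(1+\sqrt2)k+\frac13\sqrt k$ for infinitely many $k$. Both bounds are realized by corank one germs with smooth critical set.
\end{enumerate}
\end{thm}

The consequence in (1) follows from (D2) and \eqref{kappa}. We first prove the bound $3\kappa$. A germ which comes close to this bound determines a smooth curve in the source, and we improve the bound by counting functions and $1$-forms on the image of that curve.

\subsection{A linear bound}\label{linear}
By (D1) we may work with complex formal power series. Put $\OO=\C[[x,y]]$, $\OO'=\C[[u,v]]$ and $T=T\A_1(f)$. The coordinates need not be adapted.

The ring $\OO$ acts on linear forms on $\theta(f)$ by $(a\phi)(\xi)=\phi(a\xi)$. The space $T^\perp$ of forms vanishing on $T$ has dimension $\kappa$ and is stable under $f^*\OO'$. Choose $\phi\in T^\perp$ which does not vanish on $\m^{s-1}\theta(f)$, and put $B=\OO\phi$. Then $\m^{s-1}B\ne0=\m^sB$. Every element of $B$ vanishes on the $\OO$-module $tf(\m^2\theta)$.

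\begin{lem}\label{three}
$s\le\dim B\le3\kappa$.
\end{lem}

\begin{proof}
The first inequality is Nakayama's lemma. The ideal $I=\{a\in\OO':(f^*a)\phi=0\}$ has colength at most $\kappa$, because $(f^*\OO')\phi\subset T^\perp$. Every element of $B$ vanishes on $\omega f(I\theta)$. So restriction to $\omega f(\theta)$ is a linear map $B\to(\theta/I\theta)^*$, of rank at most $2\kappa$. Its kernel lies in $T^\perp$.
\end{proof}

\begin{rem}
For finitely determined germs $\R^n,0\to\R^p,0$, the same proof gives $s\le(p+1)\kappa$.
\end{rem}

\subsection{Functions and $1$-forms on a plane curve}
Let $\gamma(\tau)=(u(\tau),v(\tau))$ be a non-constant formal curve through $0$, of multiplicity $m=\min(\ord u,\ord v)$. For $M\ge1$, let $\alpha(M)$ be the colength of the ideal
$$
\mathfrak a_M=\{a\in\OO':\ord\gamma^*a\ge M\}.
$$
Let $\beta(M)$ be the dimension of $\gamma^*\Omega^1$ modulo $\tau^{M}\C[[\tau]]\,d\tau/\tau$, where $\Omega^1=\OO'du+\OO'dv$. The function $\beta$ is non-decreasing.

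We recall two facts about an ideal $\mathfrak a\subset\OO'$ of finite colength. At each infinitely near point $P$, let $\nu_P$ be the order of the transform of $\mathfrak a$, obtained by pulling back and removing the exceptional factors. Almost all $\nu_P$ are zero. The Hoskin--Deligne formula for the integral closure of $\mathfrak a$ gives $\dim\OO'/\mathfrak a\ge\sum_P\binom{\nu_P+1}{2}$ \cite[Chapter 14]{HS}. The proximity inequalities say that $\nu_P\ge\sum\nu_{P'}$, summed over the points $P'$ on the exceptional curve of $P$ or its strict transforms \cite{Lipman}.

\begin{lem}\label{curve}
If $1\le M'\le M/\sqrt2-m$, then $\beta(M')\le\alpha(M)$.
\end{lem}

\begin{proof}
Let $P_1=0,P_2,\dots$ be the infinitely near points on $\gamma$. Let $e_i$ be a local equation at $P_{i+1}$ of the exceptional curve of $P_i$, and let $m_i\le m$ be its order along $\gamma$. Write $1+\epsilon_i\in\{0,1,2\}$ for the number of exceptional curves through $P_i$, and put $\delta_i(n)=n^2+\epsilon_in$. We claim that, for non-negative integers $n_i$, almost all zero and not all zero,
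\begin{equation}\label{forms}
\textstyle\beta\big(\sum n_im_i\big)\le\sum\delta_i(n_i).
\end{equation}

Take coordinates $z_1,z_2$ at $P_i$ such that the exceptional curves are among the axes. Let $\Omega_i$ be the module of $1$-forms with logarithmic poles along these curves. It has a basis consisting of $dz_j/z_j$ for the exceptional axes and $dz_j$ for the others. Require the coefficients of the former to have order $\ge n$, and those of the latter to have order $\ge n-1$. This imposes
$$
\textstyle(1+\epsilon_i)\binom{n+1}2+(1-\epsilon_i)\binom n2=\delta_i(n)
$$
linear conditions. The logarithmic basis forms pull back into $\Omega_{i+1}$, and each $dz_j$ pulls back into $e_i\Omega_{i+1}$. So a form satisfying the conditions pulls back into $e_i^n\Omega_{i+1}$.

Divide by $e_i^{n}$ and repeat, with $n=n_i$ at the $i$-th step. Since $\gamma$ pulls each $\Omega_i$ back into $\C[[\tau]]\,d\tau/\tau$, a subspace of $\Omega^1$ of codimension at most $\sum\delta_i(n_i)$ pulls back into $\tau^{\sum n_im_i}\C[[\tau]]\,d\tau/\tau$. This proves \eqref{forms}.

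Now let $\nu_i$ be the order at $P_i$ of the transform of $\mathfrak a_M$. The ideal generated by $\gamma^*\mathfrak a_M$ has order $\sum\nu_im_i$. Together with the two facts above, this gives
$$
\textstyle\sum\nu_im_i\ge M,\qquad\sum\binom{\nu_i+1}2\le\alpha(M),\qquad\sum\epsilon_i\nu_i\le0 .
$$
The last inequality is the sum of the proximity inequalities at the points $P_i$.

From now on keep only the indices with $\nu_i\ge1$, and put $\mu_i=\nu_i/\sqrt2$. Let $\hat\delta_i$ be the affine function on $[\lfloor\mu_i\rfloor,\lceil\mu_i\rceil]$ which agrees with $\delta_i$ at the end points. Then $\hat\delta_i\le\delta_i+\frac14$, and so
$$
\textstyle\sum\hat\delta_i(\mu_i)\le\sum\big(\frac12\nu_i^2+\frac14\big)\le\alpha(M).
$$
Intersect the product of these intervals with the hyperplane $\sum m_it_i=\sum m_i\mu_i$. On the resulting polytope, the affine function $\sum\hat\delta_i(t_i)$ attains its minimum at a vertex. A vertex has at most one non-integral coordinate, and we round that coordinate down. Since each $\delta_i$ is non-decreasing on the non-negative integers, we obtain integers $n_i$ with
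$$
\textstyle\sum\delta_i(n_i)\le\alpha(M),\qquad\sum n_im_i>M/\sqrt2-m .
$$
The lemma now follows from \eqref{forms}.
\end{proof}

\subsection{The upper bound}

\begin{proof}[Proof of (1) in Theorem \ref{order}]
Keep the notation of \S\ref{linear}, and suppose that
\begin{equation}\label{contra}
s>(1+\sqrt2)\kappa+9\sqrt\kappa .
\end{equation}
Since $s\le3\kappa$, this forces $\kappa>225$.

\smallskip
\emph{Step 1: a smooth curve in the source.}
Let $t_0$ be the least positive integer with $\dim\m^{t_0}B/\m^{t_0+1}B\le1$. Then $\dim B\ge s+t_0-1$. By Lemma \ref{three} and \eqref{contra},
$$
t_0<(2-\sqrt2)\kappa,\qquad l:=s-t_0>1.8\,\kappa .
$$
Powers of linear forms span the forms of any given degree. So, for a generic linear coordinate $y$, the element $\psi=y^{t_0}\phi$ generates $W=\m^{t_0}B$. We have $xy^{t_0-1}\phi\equiv c\psi$ modulo $\m W$ for some $c\in\C$, and hence $x\psi\equiv cy\psi$ modulo $\m^2W$. Thus the maximal ideal of $\OO/\Ann\psi\cong W$ is generated by $y$. Since $\m^{l-1}W\ne0=\m^lW$, this algebra is $\C[y]/(y^l)$.

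Choose a curve $\sigma(\tau)=(x(\tau),\tau)$ such that $\Ann\psi=\{a:\ord\sigma^*a\ge l\}$. Put $\gamma=f\circ\sigma=(u(\tau),v(\tau))$.

The form $\psi$ vanishes on $(\Ann\psi)\theta(f)$. Hence there are $p_1,p_2\in\C[[\tau]]$ such that $\psi(\xi)$ is the coefficient of $\tau^{l-1}$ in
$$
\pi(\xi)=p_1\,\sigma^*\xi_1+p_2\,\sigma^*\xi_2\qquad(\xi=(\xi_1,\xi_2)\in\theta(f)).
$$
As $y^{l-1}\psi\ne0$, one of $p_1,p_2$ is a unit. We may assume that it is $p_2$. The image $\pi(tf(\m^2\theta))$ is an ideal not containing $\tau^{l-1}$, so it lies in $(\tau^l)$.

Let $b_t$ be the dimension of $\pi(\omega f(\theta))$ modulo $\tau^t$. Since $\pi$ is onto,
\begin{equation}\label{low}
\dim\theta(f)/(T+\m^t\theta(f))\ge t-b_t\qquad(t\le l).
\end{equation}

\smallskip
\emph{Step 2: the multiplicity $m$ of $\gamma$ is at most $3\sqrt\kappa$.}
Suppose not, allowing $m=\infty$. Put $h=\lceil\sqrt\kappa/2\rceil$ and $t=\lceil3\kappa/2\rceil$. Then $t\le l$ and $t\le hm$. So $\pi(\omega f(\m^h\theta))\subset(\tau^t)$, and $b_t\le h(h+1)<\kappa/2$. The right side of \eqref{low} then exceeds $\kappa$, which is impossible.

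\smallskip
\emph{Step 3: conditions of low order.}
From now on let $t=\kappa+1$, so that $t_0\le t$ and $t+m+1\le l$. Applying $\pi\circ tf$ to the vector field $y^2(x'(y)\rd_x+\rd_y)$ gives
$$
p_1u'+p_2v'\equiv0\pmod{\tau^{l-2}} .
$$
Since $p_2$ is a unit and $m-1<l-2$, it follows that $\ord u'=m-1$. Moreover
$$
\frac{u'}{p_2}\,\pi\big(\omega f(a\rd_u+b\rd_v)\big)\,d\tau\equiv\gamma^*(b\,du-a\,dv)\pmod{\tau^{l-2}} .
$$
Multiplication by $u'/p_2$ embeds $\C[[\tau]]/(\tau^t)$ in $\C[[\tau]]/(\tau^{t+m-1})$. Therefore $b_t=\beta(t+m)$. By \eqref{low}, the forms in $T^\perp$ which vanish on $\m^t\theta(f)$ make up a subspace of dimension at least $t-\beta(t+m)$.

\smallskip
\emph{Step 4: conditions of high order.}
Let $a\in\OO'$ have order $j<s-t$ along $\gamma$. Then $j<l$, and
$$
y^{s-1-j}(f^*a)\phi=y^{l-1-j}(f^*a)\psi\ne0 .
$$
Since $s-1-j\ge t$, the form $(f^*a)\phi\in T^\perp$ does not vanish on $\m^t\theta(f)$. Let $a$ range over a linear complement of $\mathfrak a_{s-t}$ in $\OO'$. We obtain a subspace of $T^\perp$ of dimension $\alpha(s-t)$ which meets the subspace of Step 3 only in $0$. Hence
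$$
\kappa\ge t-\beta(t+m)+\alpha(s-t).
$$
By \eqref{contra} and Step 2 we have $s\ge(1+\sqrt2)t+2\sqrt2\,m$, that is, $t+m\le(s-t)/\sqrt2-m$. Lemma \ref{curve} now gives $\kappa\ge t=\kappa+1$, a contradiction.
\end{proof}

\subsection{The lower bound}
The choice of the following curves was guided by C. Delorme's description of the orders of $1$-forms on a branch \cite{Delorme}. The verification is direct.

\begin{proof}[Proof of (2) in Theorem \ref{order}]
Let $m$ be large, let $H$ be the integer nearest to $m/\sqrt2$, and put $b=m-H-1$. Then $1\le b<H$. Put $w=1-y^b$ and
$$
\gamma(y)=(u(y),v(y))=\Big(\frac{y^m}{w},\frac{y^{m+1}}{w}\Big),\qquad
f(x,y)=\gamma(y)+x\,\big(1,p(y)\big),
$$
where $p=v'/u'=\frac{m+1}my+\cdots$. The Jacobian of $f$ is $xp'(y)$, so the critical set is smooth. The module $tf(\theta)$ is generated by $(1,p)$ and $(0,x)$. Hence
$$
(\xi_1,\xi_2)\mapsto(\xi_2\,du-\xi_1\,dv)|_{x=0}
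$$
identifies $\theta(f)/tf(\theta)$ with the space of $1$-forms in $y$ divisible by $y^{m-1}$. It carries $\omega f(\theta)$ onto $\gamma^*\Omega^1$.

The forms whose coefficients are homogeneous of degree $h-1$ in $u,v$ pull back to $\frac{u^h}{yw}E_h\,dy$. Here $E_h$ is the span of the polynomials
$$
y^j\big(m-(m-b)y^b\big),\qquad y^{j+1}\big(m+1-(m+1-b)y^b\big)\qquad(0\le j<h).
$$
The two binomials are linearly independent, so $E_h$ contains $y^j$ and $y^{j+b}$ for $1\le j<h$. If $h\le b$, then $E_h$ has elements of the $2h$ orders $0,\dots,h$ and $b+1,\dots,b+h-1$. If $h>b$, it consists of all polynomials of degree $\le h+b$.

Count the exponents missed in each block $mh-1,\dots,mh+m-2$. None is missed for $h\ge H$, so by the preparation theorem $\gamma^*\Omega^1$ contains all forms of high order. We get
$$
\dim\theta(f)/T\A_e(f)\le\sum_{h=1}^b(m-2h)+\sum_{h=b+1}^H(H-h)=\binom m2-H(m-H).
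$$
Therefore $\cod(\A,f)\le k_m:=\binom m2-H(m-H)+2$.

Next consider the linear form $\omega\mapsto\operatorname{Res}_{y=0}(y\,u^{-H}\omega)$. On the forms attached to $E_h$, it is the residue of
$$
y^{m(h-H)}\,w^{H-h-1}\,P(y)\,dy,\qquad\deg P\le h+b .
$$
For $h\ge H$ there is no pole at $0$. For $h<H$ the coefficient of $dy$ is a Laurent polynomial of degree at most $h-(m-b)(H-h)\le-2$. So the linear form vanishes on $\gamma^*\Omega^1$. It does not vanish on $y^{s_m}du$, where $s_m=m(H-1)-1$. Thus $(0,y^{s_m})\notin T\A_e(f)$. By (D1), $f$ is not $(s_m-1)$-determined, and so $r(k_m)\ge s_m$.

Finally, $k_m=(H-m/\sqrt2)^2+(\sqrt2-1)mH-m/2+2$. It follows that
$$
s_m=(1+\sqrt2)k_m+\tfrac{\sqrt2-1}2\,m+O(1),\qquad k_m=\big(1-\tfrac1{\sqrt2}\big)m^2+O(m).
$$
The middle term in $s_m$ is asymptotic to $0.38\ldots\times\sqrt{k_m}$, which proves the second assertion. For every large $k$ there is an $m$ with $k-O(\sqrt k)\le k_m\le k$. Since $r(k)$ is non-decreasing, the first assertion follows.
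\end{proof}

\section{Application to projection of surfaces}

Let $z=F(x,y)$ be a Monge form at a hyperbolic point, with $F=xy+cy^2+O(3)$. Assume that the $x$-axis has contact of finite order $n\ge5$ with the surface. The projections from the other points of this asymptotic line, including its point at infinity, are
$$
\varphi_\sigma(x,y)=\frac{(y,\,F(x,y))}{1+\sigma x}\qquad(\sigma\in\R).
$$
They all satisfy \eqref{II}. For $n=5$, the viewpoints at which the butterfly degenerates are the $h$-focal points of O. A. Platonova \cite{Platonova}. Kabata \cite[\S4]{Kabata} shows that for $n=5,6$ the exceptional viewpoints are given by an equation of degree at most two. We show that the degree is exactly two for every $n$, with no genericity assumption.

\begin{cor}
The invariant $I_{n+2}(\varphi_\sigma)$ is a polynomial of degree exactly two in $\sigma$. Hence, for all but at most two viewpoints on the line, the $(n+2)$-jet of the projection is equivalent to $(x,xy+y^n\pm y^{n+2})$.
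\end{cor}

\begin{proof}
Let $G(X,Y)$ be the critical value of $F-Xy-Yx$. Then $G=G_0(X)+YG_1(X)+O(Y^2)$ with $G_1=-X+\cdots$. The function $Q_\sigma$ of \S\ref{smooth} is characterized by the condition that $F-py-Q_\sigma(1+\sigma x)$ has critical value $0$. In other words, $Q_\sigma=G(p,\sigma Q_\sigma)$. Therefore
$$
Q_\sigma\equiv\frac{G_0(p)}{1-\sigma G_1(p)}\pmod{p^{2n}} .
$$
So $q_n\neq0$ does not depend on $\sigma$, while $q_{n+1}$ and $q_{n+2}$ are polynomials in $\sigma$ with top terms $-q_n\sigma$ and $q_n\sigma^2$. The top term of $I_{n+2}$ is then $\frac{n-2}{2(n-1)}q_n\sigma^2$. The last assertion follows from Proposition \ref{closed}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABP} S. Aslam, M. A. Binyamin and G. Pfister, Recognition of unimodal map germs from the plane to the plane by invariants, Internat. J. Algebra Comput. 28 (2018).

\bibitem{BMK} M. A. Binyamin, H. Mahmood and S. Kanwal, On the classification of simple maps from the plane to the plane, J. Algebra Appl. 16 (2017).

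\bibitem{BKP} J. W. Bruce, N. P. Kirk and A. A. du Plessis, Complete transversals and the classification of singularities, Nonlinearity 10 (1997), 253--275.

\bibitem{BPW} J. W. Bruce, A. A. du Plessis and C. T. C. Wall, Determinacy and unipotency, Invent. Math. 88 (1987), 521--554.

\bibitem{Delorme} C. Delorme, Sur les modules des singularit\'es des courbes planes, Bull. Soc. Math. France 106 (1978), 417--446.

\bibitem{Gaffney} T. Gaffney, The structure of $T\A(f)$, classification and an application to differential geometry, Proc. Sympos. Pure Math. 40, Part I (1983), 409--427.

\bibitem{HH} A. Hefez and M. E. Hernandes, The analytic classification of plane branches, Bull. London Math. Soc. 43 (2011), 289--298.

\bibitem{HR} M. E. Hernandes and M. E. Rodrigues Hernandes, The analytic classification of plane curves, arXiv:2010.04874.

\bibitem{HS} C. Huneke and I. Swanson, Integral closure of ideals, rings, and modules, Cambridge University Press (2006).

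\bibitem{Kabata} Y. Kabata, Recognition of plane-to-plane map-germs, arXiv:1503.08544.

\bibitem{KS} Y. Kabata and K. Saji, Criteria for sharksfin and deltoid singularities from the plane into the plane and their applications, arXiv:2101.07962.

\bibitem{Kerner} D. Kerner, Orbits of the left-right equivalence of maps in arbitrary characteristic, arXiv:2111.02715.

\bibitem{Lipman} J. Lipman, Proximity inequalities for complete ideals in two-dimensional regular local rings, Contemp. Math. 159 (1994), 293--306.

\bibitem{Platonova} O. A. Platonova, Projections of smooth surfaces, J. Soviet Math. 35 (1986), 2796--2808.

\bibitem{Puk} L. Pukanszky, Le\c cons sur les repr\'esentations des groupes, Dunod (1967).

\bibitem{Rieger} J. H. Rieger, Families of maps from the plane to the plane, J. London Math. Soc. (2) 36 (1987), 351--369.

\bibitem{Saji} K. Saji, Criteria for singularities of smooth maps from the plane into the plane and their applications, Hiroshima Math. J. 40 (2010), 229--239.

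\bibitem{Wall} C. T. C. Wall, Finite determinacy of smooth map-germs, Bull. London Math. Soc. 13 (1981), 481--539.

\bibitem{Whitney} H. Whitney, On singularities of mappings of Euclidean spaces I, Ann. of Math. 62 (1955), 374--410.

\end{thebibliography}

\end{document}
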